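# The Architectures on which Parametric Deadlock-Freedom is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classes of architectures on which deadlock-freedom of parametric component-based systems is decidable. An architecture is an arbitrary finite relational structure. Finite-state components placed on its elements synchronize by multiparty rendez-vous with quantifier-free guards. For every class that is closed under substructures or definable in monadic second order logic, the problem is decidable if and only if the class is *cellular*: its members consist of interchangeable cells of bounded size and of boundedly many kinds. On infinite cellular classes the problem is Ackermann-complete, and Presburger constraints on cardinalities form a complete language of invariants. On every non-cellular class, the deadlock-free systems are not even recursively enumerable. We also find the exact frontier for systems with broadcast, and show that the criterion is decidable for classes given by a universal sentence.

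&nbsp;

A concurrent system is often designed once and deployed in many sizes. Its description then consists of the behaviour of the components and a class of architectures, such as stars, rings or trees, in which they may be arranged. Whether all deployments can be verified at once depends heavily on this class.

Most known results treat one class at a time [5]. Fully symmetric rendez-vous systems reduce to Petri nets [13], whereas rings simulate counter machines [25]. Further results cover clique-like topologies [2], topologies with bounded paths [12] and trees [11]. For coverability, which is amenable to well-quasi-order arguments [1], a dichotomy is proved in [16] for a family of homogeneous data domains. Deadlock is a different kind of property, since it requires *all* interactions to be disabled. Bozga, Iosif and Sifakis [7] give a sound but incomplete test for its absence, based on trap invariants. Their Monadic Interaction Logic (MIL) compares component indices only for equality, and they name relations between indices as the hardest remaining case. The test was later extended to word-like and tree-like architectures [6].

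This paper asks which relations can be added to the interaction logic without making an exact test impossible. We answer the question for relations of any arity.

Consider, for instance, a variant of an example from [7], in which a task $j$ takes or releases a semaphore $i$ that it uses:

$$\Gamma=[\exists i\exists j\,.\,\mathit{uses}(j,i)\wedge a(i)\wedge b(j)]\ \vee\ [\exists i\exists j\,.\,\mathit{uses}(j,i)\wedge e(i)\wedge f(j)].$$

If every task uses every semaphore, it suffices to count the components in each state. If each semaphore serves a private team of at most ten tasks, we can count teams instead. We call such units *cells*. If the teams have arbitrary sizes, there are no cells of bounded size. It turns out that no algorithm then decides deadlock-freedom of all systems over this class, although its architectures contain no long path.

Our main result (Theorem 3) is that this example is typical. For a class closed under substructures, or definable in monadic second order logic (MSO), the following are equivalent:

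- deadlock-freedom is decidable;
- the architectures split into interchangeable cells of bounded size and of boundedly many kinds;
- for some $\varepsilon>0$ and all large $n$, they have at most $n^{(1-\varepsilon)n}$ labelled substructures with $n$ elements.

Thus every decidable case is a MIL system in disguise, with cells as its components.

The decidable direction applies the counting abstraction of [13] to cells. The work lies in the converse, where nothing is known about the class except that it is not cellular. Cellular structures were introduced by Schmerl [24]. Their connection with counting is due to Balogh, Bollobás and Weinreich [4] for graphs, and to Laskowski and Terry [15] in general. Model theory also shows that orders, equivalence relations and large connected components are what prevents cellularity [8, 9, 14]. A system, however, can only evaluate quantifier-free guards, and it runs on all members of the class, including those where the intended pattern is absent or corrupted. We therefore extract quantifier-free versions of the three patterns, and certify them by a single universal sentence, which a deadlock can check. The device of postponing zero tests to the end of a run comes from Petri nets with data [17, 23].

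In what follows, §1 defines the systems and §2 treats cellular classes. Then §3 shows that every other class contains one of three obstructions, and §4 turns each obstruction into a counter machine. The classification, its version for broadcast and the decision procedure for the criterion are in §5, and §6 concludes.

## 1 Parametric Systems over a Class of Architectures

### 1.1 Architectures and Interaction Formulae

Fix a finite relational signature $\sigma$ and a bound $r\ge2$ on its arities. An *architecture* is a nonempty finite $\sigma$-structure, whose elements are called *instances*. Substructures are always induced, and architectures are taken up to isomorphism. A class $\mathcal A$ of architectures is *admissible* if it is closed under nonempty substructures, or is the class of finite models of an MSO sentence.

As in [7], a *component* has finitely many states, an initial state and finitely many ports. Each port $p$ labels exactly one transition, from a state ${}^\bullet p$ to a state $p^\bullet$. All instances run the same component. This loses no generality, because component types can be recorded by unary relations and tested in guards.

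An *interaction formula* is a finite disjunction of formulae

$$\exists i_1\ldots\exists i_\ell\,.\ \varphi(\bar\imath)\wedge\bigwedge_{j=1}^{\ell}p_j(i_j)\wedge\bigwedge_{j=\ell+1}^{\ell+m}\forall i_j\,.\,\psi_j(\bar\imath,i_j)\rightarrow p_j(i_j),\tag{1}$$

where $\bar\imath=(i_1,\ldots,i_\ell)$ and the guards $\varphi,\psi_j$ are quantifier-free $\sigma$-formulae. This is the form used in [7], with the relations of $\sigma$ allowed in the guards. The universal conjuncts are called *broadcasts*. A *system* is a component together with an interaction formula. It is a *rendez-vous system* if it has no broadcasts.

### 1.2 Execution Semantics

Let $A$ be an architecture. A disjunct (1) and a tuple $\bar a$ of distinct instances satisfying $\varphi$ determine a set of pairs: $(p_j,a_j)$ for $j\le\ell$, and $(p_j,b)$ for $j>\ell$ and all $b$ such that $\psi_j(\bar a,b)$ holds. This set is an *interaction* if it is nonempty and pairs no instance with two ports. (In [7] only the inclusion-minimal interactions are kept. In the systems built for our lower bounds, no interaction contains another.)

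A *configuration* assigns a state to each instance, initially the initial state. An interaction is *enabled* if $a$ is in state ${}^\bullet p$ for each of its pairs $(p,a)$. Firing it moves each such $a$ to $p^\bullet$. A *deadlock* is a configuration in which no interaction is enabled.

For a fixed class $\mathcal A$, the problem $\mathrm{DF}(\mathcal A)$ takes a rendez-vous system and asks whether it has no reachable deadlock on any $A\in\mathcal A$. The problem $\mathrm{DF}^{b}(\mathcal A)$ asks the same of systems with broadcasts.

## 2 Cellular Architectures

### 2.1 Cells, Shapes and Families

**Definition 1.** A structure is *$k$-cellular* if it can be partitioned into tuples of length at most $k$, called *cells*, and the cells can be sorted into at most $k$ *kinds*, with the following property. Any two cells of the same kind have the same length, and exchanging them position by position, while fixing all other elements, is an automorphism. A class is *cellular* if, for some $k$, all its members are $k$-cellular.

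A substructure of a $k$-cellular structure is $k2^k$-cellular: refine each kind according to the positions that remain.

Let $n_c$ be the number of cells of kind $c$. The *shape* of the partition consists of the numbers $\min(n_c,r)$ and the structure induced by $\min(n_c,r)$ cells of each kind $c$, together with its cells and kinds. An atom involves at most $r$ cells, so the shape and the vector $\bar n=(n_c)_c$ determine the architecture. Conversely, every vector with the same values $\min(n_c,r)$ yields an architecture of that shape.

A *family* consists of all architectures of one shape in which each $n_c$ either has a fixed value or ranges over all integers above a threshold $h\ge r$. Kinds of the second sort are *free*. The cells of the other kinds form the *kernel*.

**Lemma 1.** *An admissible cellular class $\mathcal A$ is a finite union of families.*

*Proof.* There are finitely many shapes for a given $k$. It suffices to show that, for each shape, membership in $\mathcal A$ depends only on the numbers $\min(n_c,h)$, for some $h$.

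If $\mathcal A$ is closed under substructures, the vectors of non-members form an upward closed set among the vectors for that shape. By Dickson's lemma this set has finitely many minimal elements, and any $h$ above their entries will do.

Suppose that $\mathcal A$ is defined by an MSO sentence. A set of instances can be represented by $k$ sets of cells. The truth of an atom depends only on kinds, positions and equalities between cells. So the sentence translates into an MSO sentence about the set of cells, with a unary predicate for each kind. Such a sentence counts the elements of each kind only up to a threshold. ∎

### 2.2 Counting Cells

We use the following results on Petri nets.

- **(P1)** Given a net and Presburger sets of markings $X$ and $Y$, whether $Y$ is reachable from $X$ is decidable in Ackermannian time [20]. Presburger sets reduce to single markings by adding transitions that produce and consume their bases and periods.
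- **(P2)** If $Y$ is not reachable from $X$, then some Presburger set contains $X$, avoids $Y$ and is closed under the transitions [18].
- **(P3)** It is Ackermann-hard to decide whether a counter machine without zero tests, started with all counters zero, can reach its final state with all counters zero [10, 19].

**Lemma 2.** *If $\mathcal A$ is admissible and cellular, then $\mathrm{DF}(\mathcal A)$ is decidable in Ackermannian time. Moreover, on each family contained in $\mathcal A$, a deadlock-free system has an inductive invariant that excludes deadlocks and is a Presburger constraint on the numbers of cells of each kind in each tuple of states.*

*Proof.* By Lemma 1 it suffices to treat one family. Take a place for each kind and each tuple of states of a cell of that kind. Map a configuration to the marking that counts its cells. Two configurations with the same marking differ by an automorphism of the architecture, so runs on markings lift to runs on configurations.

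A rendez-vous of $\ell$ instances touches at most $\ell$ cells. Its guard depends only on the kinds of these cells and on the way the instances are placed in them. So the steps between markings are those of a Petri net, computable in exponential time. The initial markings of the family and the markings that enable no transition are Presburger sets. Apply (P1) and (P2). ∎

## 3 Obstructions to Cellularity

In this section $\mathcal A$ is an arbitrary class. A *limit* of $\mathcal A$ is a $\sigma$-structure, possibly infinite, whose finite substructures all embed into members of $\mathcal A$. The limits are the models of a set of universal sentences, so the compactness theorem applies to them. A *coloured* limit has finitely many additional unary relations.

*Definable* means defined by a quantifier-free formula, which may use the colours and finitely many elements as parameters. Types and indiscernibility are also quantifier-free, unless stated otherwise. Tuples are *disjoint* if they have no entry in common. The *graph of a relation* joins two distinct elements if they occur together in one of its tuples.

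**Definition 2.** An *obstruction* for $\mathcal A$ is a coloured limit that contains one of the following.

1. A *ladder*: pairwise disjoint nonempty tuples $\bar a_i,\bar b_i$ $(i\in\mathbb N)$ and a definable relation $\alpha$, such that the sets $\{\bar a_i\}_i$ and $\{\bar b_i\}_i$ are definable and $\alpha(\bar a_i,\bar b_j)\iff i\le j$.
2. A *hierarchy*: pairwise disjoint nonempty tuples $\bar b_t,\bar a_{t,l}$ $(t,l\in\mathbb N)$ and a definable relation $\rho(\bar x,\bar y)$. The entries of $\bar b_t$ and of all the $\bar a_{t,l}$ form *group $t$*. We require that $\rho$ contains every $(\bar a_{t,l},\bar b_t)$, and that each $(\bar x,\bar y)\in\rho$ lies in a single group $t$ and has $\bar y=\bar b_t$.
3. A *chain*: a definable relation whose graph has bounded degree and an infinite connected component.

*Example 1.* Linearly ordered instances give a ladder. Semaphores with private teams of arbitrary size give a hierarchy. Rings and pipelines give a chain.

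### 3.1 Ladders and Hierarchies

We start from weaker patterns, which live in uncoloured limits and are given by a definable relation $\alpha(\bar x,\bar y)$.

- A *weak ladder* consists of tuples $\bar a_i,\bar b_i$ such that $\alpha(\bar a_i,\bar b_j)$ is true for $i<j$ and false for $i>j$.
- A *weak hierarchy* consists of tuples $\bar b_t,\bar a_{t,l}$ such that $\alpha(\bar a_{t,l},\bar b_u)\iff t=u$ and, for each $t$, the tuples $\bar a_{t,l}$ are pairwise disjoint.

These conditions say nothing about tuples that mix entries of several listed tuples. Components can mark only single instances, so they could be misled by such mixtures. The next two lemmas remove this difficulty.

**Lemma 3.** *If some limit has a weak ladder, then some coloured limit has a ladder.*

*Proof.* Among all weak ladders in all limits, take one with $|\bar x|+|\bar y|$ least. Both tuples are nonempty. By Ramsey's theorem and compactness, we may assume that $(\bar a_i\bar b_i)_{i\in\mathbb Q}$ is indiscernible over the parameters. No position holds the same element for all $i$, since it could become a parameter. No two positions of $\bar a_i$, or of $\bar b_i$, hold the same element, since they could be merged. By indiscernibility, tuples with different indices are then disjoint.

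An *assignment* gives an index to each position of $\bar x\bar y$. It denotes the tuple that takes each position from the $\bar a_i\bar b_i$ with that index. Its *value* is the truth value of $\alpha$ on this tuple.

Suppose that an assignment uses at least three indices, and let $u<v$ be adjacent among them. Exchanging $u$ and $v$ preserves the value. Otherwise, turn the entries with other indices into parameters, and let $u$ and $v$ range over an interval that avoids those indices. Then $\alpha$ or $\neg\alpha$ gives a shorter weak ladder. Hence the value of an assignment with at least three indices depends only on which positions share an index.

Choose $0<u_0<v_0<u_1<v_1<\cdots<1$. Colour each entry of the tuples $\bar a_{u_i}$ and $\bar b_{v_i}$ by its position in $\bar x\bar y$. Let $\bar x$ be a tuple with the correct colours. If it is some $\bar a_{u_i}$, then $\alpha(\bar x,\bar b_0)$ and $\alpha(\bar x,\bar b_1)$ differ. If it mixes several indices, they agree, by the previous paragraph. So $\{\bar a_{u_i}\}_i$ is definable. Symmetrically, so is $\{\bar b_{v_i}\}_i$, and these tuples form a ladder. ∎

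**Lemma 4.** *If no limit has a weak ladder and some limit has a weak hierarchy, then some coloured limit has a hierarchy.*

*Proof.* Take a weak hierarchy with $|\bar x|+|\bar y|$ least. By the product Ramsey theorem and compactness, we may assume that each sequence $(\bar a_{t,l})_{l\in\mathbb Q}$ is indiscernible over the other sequences, all the $\bar b_u$ and the parameters. Viewing each group as one infinite tuple, we may also assume that the sequence of groups, indexed by $\mathbb Q$, is indiscernible over the parameters.

Exchanging two adjacent indices in one of these sequences cannot change a type, as this would give a weak ladder. So types are invariant under permuting the groups, and under permuting the indices $l$ within one group. By minimality and indiscernibility, as in Lemma 3, the tuples $\bar b_t,\bar a_{t,l}$ are nonempty, pairwise disjoint and free of repetitions.

An assignment now gives a group $t$ to each position of $\bar y$, and a pair $(t,l)$ to each position of $\bar x$. A *bundle* is a maximal set of positions of $\bar x$ with the same pair.

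We claim that, if an assignment uses at least two groups, then moving a bundle $S$ to an unused group preserves its value. If $S$ is alone in its group, this follows from invariance. Otherwise, let $S'$ be the set of the other positions in that group, and turn the entries in the other groups into parameters. For each group $t$ that contains none of these parameters, let $\bar b'_t$ be the $S'$-part of the assignment, moved to group $t$. For each $l$ not used by $S'$, let $\bar a'_{t,l}$ be the $S$-part of $\bar a_{t,l}$. If the move changed the value, these tuples would form a shorter weak hierarchy for $\alpha$ or $\neg\alpha$. This proves the claim.

By moving all bundles to separate unused groups, we see that the value of an assignment with at least two groups has the form $V(\pi,\pi')$. Here $\pi$ is the partition of the positions of $\bar x$ into bundles, and $\pi'$ is the partition of the positions of $\bar y$ by groups. Let $\pi_0$ be the partition with a single bundle.

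Reserve finitely many groups. In them, choose a tuple $\bar c_{\pi'}$ for $\bar y$ with each possible partition $\pi'$. In a further reserved group, choose $\bar a^*=\bar a_{t,l}$. Colour the elements of the unreserved groups by their positions. Let $\rho(\bar x,\bar y)$ say that $\bar x\bar y$ has the correct colours and that

$$\bigwedge_{\pi'}\big[\alpha(\bar x,\bar c_{\pi'})\leftrightarrow\alpha(\bar a^*,\bar c_{\pi'})\big]\ \wedge\ \neg\big[\alpha(\bar x,\bar y)\leftrightarrow\alpha(\bar a^*,\bar y)\big].$$

Every unreserved pair $(\bar a_{t,l},\bar b_t)$ satisfies $\rho$. Conversely, suppose that $\rho(\bar x,\bar y)$ holds, and that $\bar x$ and $\bar y$ have partitions $\pi$ and $\pi'$. The first conjunct says that $V(\pi,\cdot)=V(\pi_0,\cdot)$. If $\bar x\bar y$ met two groups, we would have
$$\alpha(\bar x,\bar y)=V(\pi,\pi')=V(\pi_0,\pi')=\alpha(\bar a^*,\bar y),$$
contrary to the second conjunct. So $\bar x\bar y$ lies in one group $t$, and the colours force $\bar y=\bar b_t$. ∎

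### 3.2 Chains and Cells

Throughout this subsection, no limit has a weak ladder or a weak hierarchy. The argument follows the approach of Laskowski and Terry [14], and Lemma 6 is the classical symmetry argument for stable formulae [22]. We include proofs of the quantifier-free statements that we need.

Let $M$ be an infinite $\omega$-saturated limit, let $M'$ be an $|M|^+$-saturated elementary extension, and put $U=M'\setminus M$. An *outer type* is the type over $M$ of a tuple from $U$ of length at most $r$. All tuples from $U$ considered below, including concatenations, have length at most $r$, unless they list whole components.

By elementarity and saturation, a quantifier-free formula over $M$ belongs to an outer type if and only if it has infinitely many pairwise disjoint solutions. Likewise, each outer type has infinitely many pairwise disjoint realizations.

**Lemma 5.** *There are finitely many outer types. Hence there is a finite set $E\subseteq M$ such that each outer type is determined by its restriction to $E$.*

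*Proof.* Otherwise there are an atomic formula $\alpha(\bar x,\bar y)$ and infinitely many outer types that differ pairwise on formulae $\alpha(\bar x,\bar b)$ with $\bar b$ in $M$. Choose $\bar b_0$ on which they do not all agree. Keep an infinite side, pick a type $p_0$ on the other side, and repeat. For $t>u$, the types $p_t$ and $p_u$ then disagree on $\alpha(\bar x,\bar b_u)$.

By Ramsey's theorem, we may assume that the value of $\alpha(\bar x,\bar b_u)$ in $p_t$ depends only on whether $t<u$, $t=u$ or $t>u$. Realize each $p_t$ by infinitely many disjoint tuples. Up to negating $\alpha$, we obtain a weak ladder if the first and third values differ, and a weak hierarchy if they agree. ∎

For tuples from $U$, write $\bar a\perp\bar b$ if every quantifier-free formula over $M$ that holds of $(\bar a,\bar b)$ also holds of $(\bar a',\bar b)$ for some $\bar a'$ in $M$. This relation depends only on the outer type of $\bar a\bar b$. So, on $U$, it is defined by a quantifier-free formula over $E$.

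**Lemma 6.** *For every outer type $p$ and every $\bar b$ from $U$, some realization $\bar a$ of $p$ satisfies $\bar a\perp\bar b$. The type of $\bar a\bar b$ depends only on $p$ and on the type $q$ of $\bar b$. Writing it as $p\otimes q$, the operation $\otimes$ is associative and, up to reordering variables, commutative.*

*Proof.* Extend the solution sets in $M$ of the formulae of $p$ to an ultrafilter. Consider the quantifier-free formulae over $M\cup\bar b$ whose solution sets in $M$ belong to this ultrafilter. They form a type, and any realization $\bar a$ of it is as required.

Now let $\bar a\perp\bar b$ and $\bar b'\perp\bar a'$, where $\bar a,\bar a'$ have type $p$ and $\bar b,\bar b'$ have type $q$. Suppose that $\phi(\bar a,\bar b)$ and $\neg\phi(\bar a',\bar b')$ hold for a quantifier-free $\phi$ over $M$. Choose alternately $\bar a_n$ and $\bar b_n$ in $M$ satisfying, respectively,

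$$\phi(\bar x,\bar b)\wedge\bigwedge_{m<n}\neg\phi(\bar x,\bar b_m)\qquad\text{and}\qquad\neg\phi(\bar a',\bar y)\wedge\bigwedge_{m\le n}\phi(\bar a_m,\bar y).$$

This is possible because, by induction, $\bar a$ satisfies the first formula and $\bar b'$ the second. The result is a weak ladder, a contradiction. So $\bar a\bar b$ and $\bar a'\bar b'$ have the same type. Together with the first paragraph, this gives uniqueness and commutativity.

Finally, $\bar a\perp\bar b\bar c$ and $\bar b\perp\bar c$ imply $\bar a\perp\bar b$ and $\bar a\bar b\perp\bar c$. For the latter, replace first $\bar a$ and then $\bar b$ by tuples from $M$. Associativity follows. ∎

Call a nonempty tuple from $U$ *connected* if its positions cannot be split into two nonempty parts $\bar a,\bar b$ with $\bar a\perp\bar b$.

**Lemma 7.**

1. *If no connected tuple meets both $\bar a$ and $\bar b$, then $\bar a\perp\bar b$.*
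2. *Each element of $U$ occurs in finitely many connected tuples.*

*Proof.* (1) We use induction on the total length, and may assume that both tuples are nonempty. Since $\bar a\bar b$ is not connected, it splits into shorter parts $\bar a_1\bar b_1\perp\bar a_2\bar b_2$, where $\bar a_i$ comes from $\bar a$ and $\bar b_i$ from $\bar b$. By induction, $\bar a_i\perp\bar b_i$. Let $p_i$ and $q_i$ be the types of $\bar a_i$ and $\bar b_i$. The whole tuple has type
$$(p_1\otimes q_1)\otimes(p_2\otimes q_2)=(p_1\otimes p_2)\otimes(q_1\otimes q_2),$$
so $\bar a\perp\bar b$.

(2) Otherwise, the sunflower lemma gives, after reordering positions, infinitely many connected tuples $\bar d_n\bar c$. Here $\bar c$ is nonempty, and the $\bar d_n$ are nonempty, pairwise disjoint and of the same outer type $p$. Let $\chi(\bar x)$ describe the restriction of $p$ to $E$, and let $\iota(\bar x,\bar y)$ be the formula over $E$ that defines $\perp$. Consider
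$$\chi(\bar x)\wedge\neg\iota(\bar x,\bar c)\qquad\text{and}\qquad\chi(\bar x)\wedge\iota(\bar x,\bar c).$$

Both formulae have infinitely many pairwise disjoint solutions. For the first, take the $\bar d_n$. The second holds of a realization $\bar d\perp\bar c$ of $p$, so it has solutions in $M$ that avoid any given finite set.

As $M$ is $\omega$-saturated, some $\bar c^*$ in $M$ has the same first order type over $E$ as $\bar c$. With $\bar c^*$ in place of $\bar c$, the two formulae belong to two distinct outer types that agree over $E$. This contradicts Lemma 5. ∎

Connectedness is defined on $U$ by a quantifier-free formula over $E$. So there is such a formula $\theta_0(z_1,\ldots,z_r)$ which says, on $U$, that $\{z_1,\ldots,z_r\}$ is the set of entries of a connected tuple.

There is a finite set $K$, with $E\subseteq K\subseteq M$, such that the restriction $\theta$ of $\theta_0$ to $M'\setminus K$ has a graph $G$ of bounded degree. Otherwise, saturation would give an element of $U$ in infinitely many connected tuples. The neighbours of an element of $M$ form a finite set that is first order definable over $M$, so they lie in $M$. Hence $U$ is a union of components of $G$.

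A *cell certificate* is a first order sentence, given by a formula $\eta(x,y,\bar z)$ and a number $k$. It says that, for some $\bar z$:

- $\eta$ is an equivalence relation with classes of size at most $k$;
- there are at most $k$ classes, listed as tuples, such that every other class has a listing whose exchange with one of them is an automorphism.

A structure that satisfies the certificate is $k$-cellular, since these exchanges generate all the required ones.

**Lemma 8.** *Either $U$ contains an infinite component of $G$, so that $\theta$ is a chain, or $M$ satisfies a cell certificate.*

*Proof.* Suppose that all components in $U$ are finite. By saturation, their sizes are bounded by some $k$.

Take two components in $U$, listed by tuples with the same type over $E$. We claim that exchanging them is an automorphism of $M'$. By Lemma 7(1), the type over $M$ of any $r$ elements of $U$ is the product of the types of their parts in the different components. By Lemma 5, the exchange preserves the type of each part. So it preserves all atoms, as claimed.

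The bound on the size of a component and this exchange property are first order statements about the elements concerned. They hold for elements outside $M$. By saturation, they hold for elements outside a finite set $K'$ with $K\subseteq K'\subseteq M$. The union of $K'$ and the components that meet it is finite. Take this union as one cell, and the other components as the remaining cells, sorted into kinds by their types over $E$. This partition is first order definable with parameters. So $M'$ satisfies a cell certificate, and therefore so does $M$. ∎

### 3.3 Characterizing Cellular Classes

Let $s_{\mathcal A}(n)$ be the number of structures on $\{1,\ldots,n\}$ that embed into members of $\mathcal A$.

**Theorem 1.** *For any class $\mathcal A$, the following are equivalent:*

1. *$\mathcal A$ has no obstruction;*
2. *$\mathcal A$ is cellular;*
3. *$s_{\mathcal A}(n)\le n^{(1-\varepsilon)n}$ for some $\varepsilon>0$ and all large $n$.*

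*When they hold, a finite disjunction of cell certificates is true in all limits of $\mathcal A$.*

*Proof.* (1)⇒(2). By Lemmas 3 and 4, the assumption of §3.2 holds. Every infinite limit has an $\omega$-saturated elementary extension, so it satisfies a cell certificate by Lemma 8. A finite limit satisfies a certificate with a single cell. By compactness, finitely many certificates cover all limits. This proves (2) and the last sentence.

(2)⇒(3). For some $k$, all substructures of members of $\mathcal A$ are $k$-cellular. Such a structure on $\{1,\ldots,n\}$ is determined by its shape, the kind and position of each element, and the first entry of the cell of each element. At least $n/k$ elements are themselves first entries. So $s_{\mathcal A}(n)\le 2^{O(n)}n^{n-n/k}$.

(3)⇒(1). Suppose that there is an obstruction, and fix $\delta>0$. We find arbitrarily large finite substructures of it, containing the parameters, with at most $2^{O(n)}n^{\delta n}$ automorphisms that preserve colours and fix parameters. Here $n$ is the size of the substructure.

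- In a ladder, take the first $m$ pairs of tuples, for large $m$. Every automorphism fixes each of them.
- In a hierarchy, fix a large $g>1/\delta$ and take the $\bar b_t$ and $\bar a_{t,l}$ with $t<m$ and $l<g$. The truncated groups are components of the graph of $\rho$, so automorphisms permute them. This leaves at most $m!\,2^{O(n)}$ automorphisms, and $m\le n/g$.
- In a chain, take a finite connected union of tuples of the relation. Once the image of one element is chosen, each further element of a spanning tree has boundedly many possible images.

Each such substructure has at least $n!/(2^{O(n)}n^{\delta n})$ labelled copies. Forgetting colours and parameters divides this number by at most $2^{O(n)}$. So $s_{\mathcal A}(n)\ge n^{(1-2\delta)n}$ for infinitely many $n$. As $\delta$ was arbitrary, (3) fails. ∎

## 4 Simulating Counter Machines

### 4.1 Programs with a Final Check

A *program* runs on a coloured structure. It has a finite nondeterministic control and finitely many pebbles. It also keeps on each element a mark from a finite set, initially blank. It can move a pebble to an arbitrary element, read or write the mark under a pebble, and test a quantifier-free formula on the pebbled elements. Using spare pebbles, it can verify an existential formula.

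A *final check* is a universal sentence $\Omega$ over $\sigma$, the colours, the marks and the pebbles. A run is *accepting* if it reaches the final control state and $\Omega$ then holds.

**Lemma 9.** *From a program and a final check, one can construct a rendez-vous system with the following property. It has a reachable deadlock on $A$ if and only if the program has an accepting run on some colouring of some nonempty proper substructure of $A$.*

*Proof.* An instance is *idle* (the initial state), *off*, a *leader* or a *worker*. A leader stores a control state. A worker stores a colour, a mark and the set of pebbles that lie on it. The interactions are as follows.

1. An idle instance may, on its own, become a leader. It then remains one.
2. A leader first meets idle instances one at a time, and switches each off or makes it a worker of any colour. Its first worker receives all pebbles.
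3. The leader then runs the program. Each instruction is a rendez-vous of the leader with the workers concerned.
4. A leader that is not in the final state may perform a self-loop on its own.
5. Two leaders in the final state may perform self-loops together.
6. A leader in the final state may perform self-loops together with the holders of the pebbles and any workers that witness a violation of $\Omega$.

Each item is a finite disjunction of formulae (1) without broadcasts. We use one disjunct, with ports of its own, for each combination of states and each pattern of equalities among the participants.

Consider a reachable deadlock. By item 1 it has no idle instance. It has a leader, because the first step of every run creates one. By items 4 and 5 it has exactly one leader, which is in the final state. So there was only one leader throughout, and it executed the program on the substructure formed by the workers. By item 6, $\Omega$ holds.

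Conversely, given an accepting run on $B\subsetneq A$, an instance outside $B$ becomes the leader, recruits $B$, switches the rest off and performs the run. This ends in a deadlock. ∎

### 4.2 Counters from Obstructions

**Theorem 2.** *If a class $\mathcal A$ is not cellular, then the complement of the halting problem reduces to $\mathrm{DF}(\mathcal A)$. In particular, $\mathrm{DF}(\mathcal A)$ is not recursively enumerable.*

*Proof.* By Theorem 1 there is an obstruction $D$. Its finitely many defining formulae are built into the reduction. Take a two-counter machine [21] that empties its counters before halting. We give a program and a final check such that:

- (a) if the machine halts, there is an accepting run on $D$;
- (b) if there is an accepting run on *any* coloured structure, the machine halts.

This suffices. The run in (a) uses finitely many elements, and $\Omega$ is universal, so the run is accepting on a finite substructure of $D$. That substructure, with one more element of $D$, embeds into a member of $\mathcal A$. By Lemma 9 and (b), the resulting system deadlocks on some member of $\mathcal A$ if and only if the machine halts.

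The program begins by placing pebbles for the parameters, and never moves them again. It then follows the control of the machine, guessing at each conditional whether to decrement or to test for zero. It remains to implement the counters.

*Chain.* The infinite component contains an infinite induced path $a_0,a_1,\ldots$. Add to $D$ three colours, giving $a_i$ the colour $i\bmod3$, and make $a_0$ a parameter. Let $\mathit{succ}(x,y)$ say that $x$ and $y$ are adjacent and that the colour of $y$ follows that of $x$. This formula is existential, and in $D$ it defines $\{(a_i,a_{i+1})\}_i$.

Let $\Omega$ say that $\mathit{succ}$ is an injective partial function and that $a_0$ has no predecessor. This sentence is universal. In any of its models, the iterated successors of $a_0$ are distinct. A counter is a pebble that starts on $a_0$, moves forwards or backwards along $\mathit{succ}$, and is compared with $a_0$ for a zero test. Both (a) and (b) follow.

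*Windows.* In the other two cases, each counter has marks of its own and a current *window*. This is a set of elements defined from the pebbles by an existential formula.

- An increment marks as *live* an element of the window that is not live.
- A decrement removes this mark from a live element of the window.
- A zero test abandons the window and opens a new one.

The check $\Omega$ includes the requirement that no element is live.

Suppose that $\Omega$ also forces the successive windows of a counter to be pairwise disjoint. An element that is live at a zero test then stays live for ever. So all zero tests of an accepting run are correct, which gives (b). For (a), it suffices that the program can open in $D$ arbitrarily many successive windows, each arbitrarily large, and that $D$ satisfies the rest of $\Omega$.

*Hierarchy.* The window of an element $y$ is the set of first entries of the tuples $\bar x$ such that $\rho(\bar x,\bar y)$ holds for some $\bar y$ that begins with $y$. To open a window, the program picks an element $y$ that is not marked *used*, and marks it. The check $\Omega$ says that no element lies in the windows of two distinct elements. This sentence is universal, holds in $D$ and makes the windows disjoint. In $D$, the first entry of each $\bar b_t$ has an infinite window.

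*Ladder.* Let $\mu(\bar x)$ and $\nu(\bar y)$ be the formulae that define $\{\bar a_i\}_i$ and $\{\bar b_i\}_i$ in $D$. For $\bar b$ satisfying $\nu$, let $F(\bar b)$ be the set of first entries of the solutions of $\mu(\bar x)\wedge\alpha(\bar x,\bar b)$.

The check $\Omega$ says that distinct solutions of $\mu$ have distinct first entries. It also says that no solutions $\bar a,\bar a'$ of $\mu$ and $\bar b,\bar b'$ of $\nu$ satisfy
$$\alpha(\bar a,\bar b)\wedge\neg\alpha(\bar a,\bar b')\wedge\alpha(\bar a',\bar b')\wedge\neg\alpha(\bar a',\bar b).$$
Both sentences are universal and hold in $D$.

The program keeps two solutions $\bar b,\bar b'$ of $\nu$. The window is the set of first entries of the solutions of $\mu(\bar x)\wedge\alpha(\bar x,\bar b')\wedge\neg\alpha(\bar x,\bar b)$. Under $\Omega$, this is $F(\bar b')\setminus F(\bar b)$. The next window is obtained by replacing $(\bar b,\bar b')$ with some $(\bar b',\bar b'')$. Whenever it opens a window, the program verifies that the window is nonempty.

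Under $\Omega$, the sets $F(\cdot)$ are linearly ordered by inclusion. They therefore increase along the run, and the windows are disjoint. In $D$, the windows can be made as large as needed. ∎

## 5 Deciding Deadlock Freedom of Parametric Systems

### 5.1 Systems with Rendez-vous

We can now state the classification.

**Theorem 3.** *For an admissible class $\mathcal A$, the following are equivalent:*

1. *$\mathrm{DF}(\mathcal A)$ is decidable;*
2. *$\mathrm{DF}(\mathcal A)$ is recursively enumerable;*
3. *$\mathcal A$ is cellular;*
4. *$s_{\mathcal A}(n)\le n^{(1-\varepsilon)n}$ for some $\varepsilon>0$ and all large $n$.*

*If they hold and $\mathcal A$ is infinite, then $\mathrm{DF}(\mathcal A)$ is Ackermann-complete.*

*Proof.* The equivalences and the upper bound follow from Lemma 2 and Theorems 1 and 2.

For the lower bound, simulate a machine as in (P3) by a program that represents counter $c$ by the number of elements marked $c$. The final check says that no element is marked. An infinite class has arbitrarily large members. So, by Lemma 9, the resulting system deadlocks on some member if and only if the machine has the required run. ∎

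Some assumption such as admissibility is needed for (3)⇒(1). The pure sets whose sizes lie in an undecidable set form a cellular class, and a system can be made to deadlock at exactly one given size.

The theorem also settles when a method based on invariants can be complete. The following is immediate from Lemma 2 and Theorem 2.

**Corollary 1.** *On an admissible cellular class, Presburger invariants on the numbers of cells prove every deadlock-free rendez-vous system correct. On a non-cellular class, no sound method with effectively checkable certificates does so.*

The invariants in question extend the cardinality constraints of [7] by sums and congruences. The need for congruences was already observed on the benchmarks of that paper.

### 5.2 Systems with Broadcast

Call $\mathcal A$ *splittable* if there is a quantifier-free $\sigma$-formula $\psi(\bar y,x)$ such that, for every $n$, some $A\in\mathcal A$ contains a tuple $\bar c$ for which both $\psi(\bar c,x)$ and $\neg\psi(\bar c,x)$ have at least $n$ solutions.

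**Theorem 4.** *For an admissible class $\mathcal A$, the problem $\mathrm{DF}^b(\mathcal A)$ is decidable if and only if $\mathcal A$ is cellular and not splittable.*

*Proof.* Cellularity is necessary by Theorem 2. Suppose that $\mathcal A$ is splittable. We use items 1, 4 and 5 from the proof of Lemma 9, so that a run which ends in a deadlock has a single leader.

The leader recruits instances $\bar c$ and simulates a two-counter machine. Each side of $\psi(\bar c,\cdot)$ holds one counter, as the number of its instances in a state *live*. The remaining instances are idle. Increments and decrements are rendez-vous. A zero test is a broadcast, on a self-loop of the idle state, to all instances of that side other than the leader and $\bar c$. When the machine halts, the leader switches instances off and enters its final state. The simulation is exact, so a deadlock is reachable on some member of $\mathcal A$ if and only if the machine halts.

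Conversely, let $\mathcal A$ be cellular and not splittable, and let $L$ be the largest $\ell$ in the given system. By Lemma 1, and after raising thresholds, it suffices to treat one family in which each free kind has more than $L$ cells. Use the markings of Lemma 2, with the kernel treated as a single cell.

Consider a disjunct and a tuple $\bar a$ for it. Call an instance *remote* if it lies in a cell of a free kind that contains no entry of $\bar a$. For remote $b$, the truth of $\psi_j(\bar a,b)$ depends only on the placement of $\bar a$ and on the kind and position of $b$. It is in fact the same for all remote $b$. Otherwise, adding cells of every free kind would show that $\mathcal A$ is splittable.

So an interaction is either *local*, involving no remote instance, or *global*, involving all remote instances with the same port. Local interactions are Petri net transitions. Global ones form a computable Presburger relation on markings, and the deadlocks form a computable Presburger set.

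After a global interaction, all remote instances are in the same state, because a port labels a single transition. For a fixed architecture, the resulting marking is determined by that state, the states in the kernel, and the kinds and states of at most $L$ other cells. The number of such markings has a computable bound $B$, independent of the architecture. A shortest run to a deadlock repeats no marking, so it has at most $B$ global steps.

For each $j\le B$, take $j+1$ disjoint copies of the net of local interactions. Give each copy additional places that store its starting marking. Start from any marking in which the stored and actual markings of each copy agree. The target requires that the first copy started in an initial marking, that each copy ended one global step before the start of the next, and that the last copy ended in a deadlock. Both sets are Presburger, so (P1) applies. ∎

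Table 1 applies Theorems 3 and 4 to some common classes. Its first two rows describe MIL itself. Every benchmark of [7] has either no broadcast or a single component type, and so lies on the decidable side.

| Class of architectures | Obstruction | Rendez-vous | With broadcast |
|---|---|---|---|
| One type with arbitrarily many instances, other types with one | none | decidable | decidable |
| Two or more types with arbitrarily many instances | none | decidable | undecidable |
| Disjoint linked pairs of identical instances | none | decidable | decidable |
| Semaphores with private teams of bounded size | none | decidable | undecidable |
| Semaphores with private teams of any size | hierarchy | undecidable | undecidable |
| Linearly ordered instances | ladder | undecidable | undecidable |
| Rings, pipelines, binary trees | chain | undecidable | undecidable |

**Table 1.** Deadlock-freedom on some classes of architectures. Component types are unary relations.

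### 5.3 Checking the Criterion

Finally, the frontier can be located automatically when the class is given by finitely many forbidden substructures, that is, by a universal sentence. For graphs, a closely related counting criterion was shown decidable in [3].

**Theorem 5.** *Given a universal sentence $\Phi$, one can decide whether the class $\mathcal A$ of its finite models is cellular, and hence whether $\mathrm{DF}(\mathcal A)$ is decidable.*

*Proof.* The limits of $\mathcal A$ are the models of $\Phi$. We run two searches in parallel.

The first looks for a proof, from $\Phi$, of a finite disjunction of cell certificates. By Theorem 1 and the completeness theorem, it succeeds if and only if $\mathcal A$ is cellular.

The second looks for an obstruction whose domain, relations, colours and sequences of tuples are given by Presburger formulae. For a chain, it also asks for a degree bound and an injective Presburger sequence of successively adjacent elements. Whether a candidate satisfies $\Phi$ and these requirements is a Presburger sentence, and so is decidable. If this search succeeds, $\mathcal A$ is not cellular. It remains to prove the converse.

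Suppose that some limit has a weak ladder or a weak hierarchy. Restrict the structure built in Lemma 3 or Lemma 4 to its parameters and listed tuples. The truth of an atom then depends only on positions and on the order or equalities between indices. This is a Presburger presentation.

Otherwise, since $\mathcal A$ is not cellular, some limit satisfies no cell certificate. Lemma 8 then gives an infinite component of $G$ in $U$. We make it periodic.

The component contains a path $a_0,a_1,\ldots$ with $a_i$ at distance $i$ from $a_0$. For each $i$, choose a tuple of $\theta$ that contains $a_i$ and $a_{i+1}$. Let the *layer* $L_i$ list, beginning with $a_i$, the entries of the chosen tuples at distance $i$ from $a_0$. A layer has at most $2r$ elements, and edges join only equal or consecutive layers.

Let $q\ge r$ bound the number of variables of $\Phi$. Let the *letter* $w_i$ record the lengths of $L_i,\ldots,L_{i+q}$ and the type over $K$ of their concatenation. There are finitely many letters. Choose $i<j$ such that $w_i=w_j$ and each of $w_i,\ldots,w_j$ occurs infinitely often. The domain of the new structure $D$ consists of $K$ and layers $L'_0,L'_1,\ldots$, described by the sequence $(w_i\cdots w_{j-1})^\omega$. Successive letters of this sequence agree on the layers that they share.

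A set of at most $q$ elements of $D\setminus K$ splits into *segments*, which are the maximal parts that occupy consecutive layers. Copy each segment into $U$, at an occurrence of the letter of its first layer, keeping different segments far apart. By Lemmas 5 and 7(1), the type of any $r$ of the copied elements is the product of the types of their own segments. It therefore depends neither on the occurrences chosen nor on the larger set that was copied. Define the relations of $D$ by these types.

Any $q$ elements of $D$, together with $K$, now embed into $M'$. So $D$ satisfies $\Phi$, and every tuple of $\theta$ in $D$ lies within two consecutive layers, which bounds the degree. The first elements of consecutive layers are adjacent, so $\theta$ is a chain in $D$. The truth of an atom depends only on its entries from $K$, on positions within layers, on the layer numbers modulo $j-i$, and on which layer numbers are equal or consecutive. Hence $D$ has a Presburger presentation, and the second search succeeds. ∎

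## 6 Conclusions

We have classified all admissible classes of architectures by the decidability of parametric deadlock-freedom, with and without broadcast. The only relations that can be added to MIL while keeping an exact test are those that group instances into bounded, interchangeable cells. Beyond them, incompleteness such as that of trap invariants cannot be removed by any choice of invariant language.

The classification concerns the interaction formulae (1), in which several instances may synchronize whether or not they are neighbours. It does not cover models that allow only adjacent pairs to interact. Nor does it carry over to other properties: mutual exclusion under rendez-vous, for example, remains decidable on linear orders by the methods of [1]. A natural next question is which restrictions on the components make trap invariants exact in the presence of a ladder, a hierarchy or a chain.
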